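\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mcs}{{\mathcal S}}
\newcommand{\mcr}{{\mathcal R}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\vol}{\operatorname{vol}}

\title[A Short Proof Of The Support Theorem]{A Short Proof Of The Support Theorem For The Radiation Fields Of Warped Product Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We give an elementary proof of S\'a Barreto's support theorem \cite{supp} for the radiation fields of an asymptotically Euclidean manifold whose end is a warped product. The idea is that, on each eigenspace of the boundary Laplacian, the radiation field is a small perturbation of a multiple of the identity, provided it is measured in a supremum norm with a large enough power weight. This follows directly from d'Alembert's formula.

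Let $X$ be a smooth compact manifold with boundary, of dimension $n\geq 2,$ and let $x$ be a boundary defining function. A Riemannian metric $g$ on the interior $X^\circ$ is asymptotically Euclidean \cite{megs} if, on a collar $[0,\eps)_x\times (\p X)_y,$
\begin{gather}
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}, \label{metric}
\end{gather}
where the metrics $h(x)$ on $\p X$ depend smoothly on $x\in[0,\eps).$ It is a warped product metric if, in addition,
\begin{gather}
h(x)=\psi(x)h_0, \qquad \psi\in C^\infty([0,\eps)), \quad \psi>0, \quad \psi(0)=1. \label{warped}
\end{gather}
We write $C_0^\infty(X)$ for the smooth functions that vanish near $\p X,$ and $\mcs(X)$ for those that vanish to infinite order at $\p X.$

Let $\Delta_g$ be the nonnegative Laplacian. Since $g$ is complete, for each $f\in\mcs(X)$ there is a unique $u\in C^\infty(\mr\times X^\circ)$ such that
\begin{gather}
(\p_t^2+\Delta_g)u=0, \qquad u|_{t=0}=0, \qquad \p_t u|_{t=0}=f. \label{weq}
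\end{gather}
The forward radiation field is defined by means of the following result, see \cite{fried1,fried2,euradf}.

\begin{thm}\label{fried} If $f\in C_0^\infty(X),$ then $x^{-\frac{n-1}{2}}u(s+\frac1x,x,y)$ extends smoothly to $\mr_s\times[0,\eps)_x\times\p X.$ In particular the limit
\begin{gather}
\mcr_+(0,f)(s,y)=\lim_{x\to0}\; x^{-\frac{n-1}{2}}(\p_tu)\left(s+\tfrac1x,x,y\right) \label{radf}
\end{gather}
exists locally uniformly. The map $f\mapsto \mcr_+(0,f)$ extends to a bounded operator from $L^2(X,d\vol_g)$ to $L^2(\mr\times\p X).$
\end{thm}

Using $D_t=-i\p_t$ in both the initial condition and the limit, as in \cite{supp}, gives the same operator. For $f\in\mcs(X)$ one may understand $\mcr_+(0,f)$ either as the limit \eqref{radf} or as the value of the $L^2$ extension. Our proof covers both definitions.

In $\mr^n$ the radiation field is a derivative of the Radon transform, of fractional order when $n$ is even \cite{lp}. By a theorem of Helgason \cite{helg}, a rapidly decreasing function vanishes outside a ball if its integrals over all hyperplanes missing the ball are zero. For compactly supported data, S\'a Barreto \cite{euradf} proved the following analogue, which we recall only for comparison.

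\begin{thm}\label{compsup} Let $g$ satisfy \eqref{metric}, and let $x_0\in(0,\eps).$ If $f\in C_0^\infty(X)$ and $\mcr_+(0,f)$ vanishes on $\{s<-\frac1{x_0}\},$ then $f$ vanishes on $\{x<x_0\}.$
\end{thm}

In \cite{supp} he asked whether $C_0^\infty(X)$ can be replaced by $\mcs(X),$ and showed that it can for warped product metrics when $n\geq3.$ This is the theorem we prove. The case $n=2$ needs no extra work, so we include it.

\begin{thm}\label{main} Let $n\geq2,$ let $g$ satisfy \eqref{metric} and \eqref{warped}, and let $x_0\in(0,\eps).$ If $f\in\mcs(X)$ and $\mcr_+(0,f)$ vanishes on $\{s<-\frac1{x_0}\},$ then $f$ vanishes on $\{x<x_0\}.$
\end{thm}

The proof in \cite{supp} has four steps. Weighted energy estimates, with a separate argument for $n=3,$ show that the rescaled solution is smooth up to the corner where past and future null infinity meet. Its Taylor series is then shown to vanish along null infinity near that corner. A Carleman estimate shows that $f$ has compact support, and Theorem \ref{compsup} locates the support. Carleman estimates also underlie the later local version of Theorem \ref{compsup} in \cite{local}, which uses Tataru's unique continuation theorem as well, and the uniqueness theorems from null infinity of Alexakis, Schlue and Shao \cite{ass}. Here a single pointwise estimate, Lemma \ref{key}, replaces all four steps. We do not address the question of \cite{supp} for general metrics.

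We keep three ideas from \cite{supp}: removing the first order terms by conjugation, expanding in eigenfunctions on $\p X,$ and using a power weight whose exponent grows with the eigenvalue. For the Radon transform, arguing one harmonic at a time goes back to Cormack \cite{cormack}. Integration along characteristics is a standard way to compute the radiation field of a radial wave; see \cite{msz} for inverse square potentials. It is also the method behind the transformation operators of one dimensional scattering theory \cite{march}, where one assumes $\int^\infty r|V(r)|\,dr<\infty,$ a condition that in general fails for the potentials below. Choosing a weight so that a Volterra operator becomes a contraction is a device of Bielecki \cite{biel}.

\section{Pointwise Estimates}

We first reduce \eqref{weq} to an equation in one space variable. Set
\begin{gather*}
r=\frac1x, \qquad R=\frac1{x_0}, \qquad m(r)=r^{\frac{n-1}{2}}\,\psi(1/r)^{\frac{n-1}{4}}.
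\end{gather*}
On the collar $g=dr^2+r^2\psi(1/r)h_0$ and $d\vol_g=m^2\,dr\,d\vol_{h_0}.$ Hence
\begin{gather*}
\Delta_g=-m^{-2}\p_r\,m^2\p_r+\frac{\Delta_{h_0}}{r^2\psi(1/r)}, \qquad
m\,\Delta_g\,m^{-1}=-\p_r^2+\frac{m''}{m}+\frac{\Delta_{h_0}}{r^2\psi(1/r)}.
\end{gather*}
Fix an eigenfunction $\phi$ of $\Delta_{h_0}$ with eigenvalue $\lambda,$ let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\p X,d\vol_{h_0}),$ and for $r\geq R$ define
\begin{gather}
v(t,r)=m(r)\,\langle u(t,1/r,\cdot),\phi\rangle, \qquad F(r)=m(r)\,\langle f(1/r,\cdot),\phi\rangle. \label{mode}
\end{gather}
Then $v$ is smooth and satisfies
\begin{gather}
(\p_t^2-\p_r^2+V(r))v=0, \qquad v(0,r)=0, \qquad \p_tv(0,r)=F(r), \label{weq1}
\end{gather}
where $V=m''/m+\lambda r^{-2}\psi(1/r)^{-1}.$ We have $m'/m=x\beta(x),$ with $\beta=\frac{n-1}{2}-\frac{n-1}{4}\,x\psi'/\psi.$ Since $\p_r=-x^2\p_x,$ it follows that
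\begin{gather*}
r^2V(r)=\beta(x)^2-\p_x\big(x\beta(x)\big)+\frac{\lambda}{\psi(x)}.
\end{gather*}
The right side is continuous on $[0,x_0].$ So there is $K>0,$ depending on $\lambda$ but not on $f,$ such that
\begin{gather}
|V(r)|\leq Kr^{-2}, \qquad r\geq R. \label{pot}
\end{gather}
We will use the norms
\begin{gather*}
\|F\|_N=\sup_{r\geq R}\, r^N|F(r)|,
\end{gather*}
which are all finite when $f\in\mcs(X).$

If $V=0,$ then $2\p_tv=F(r-t)+F(r+t).$ The next lemma bounds the error caused by the potential.

\begin{lemma}\label{key} Let $\Omega=\{(t,r):\ t\geq0,\ r-t\geq R\},$ and let $v\in C^2(\Omega)$ solve \eqref{weq1}, with $V$ satisfying \eqref{pot}. If $N\geq 5K+1$ and $\|F\|_N<\infty,$ then
\begin{gather}
\big|2\p_tv(t,r)-F(r-t)-F(r+t)\big|\leq \tfrac12\|F\|_N\,(r-t)^{-N} \quad\text{in } \Omega. \label{keyest}
\end{gather}
\end{lemma}

\begin{proof}
Fix $L>R.$ The triangle $\Omega_L=\Omega\cap\{r+t\leq L\}$ is compact, so
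\begin{gather*}
M=\max_{\Omega_L}\,(r-t)^N|\p_tv(t,r)|
\end{gather*}
is finite. If $(t,r)\in\Omega_L,$ the segment from $(0,r)$ to $(t,r)$ lies in $\Omega_L.$ Since $v(0,r)=0,$
\begin{gather}
|v(t,r)|\leq M\int_0^t(r-\tau)^{-N}\,d\tau\leq\frac{M}{N-1}\,(r-t)^{1-N} \quad\text{in } \Omega_L. \label{vbound}
\end{gather}

Now fix $(t,r)\in\Omega_L$ and put $a=r-t.$ The two backward characteristics from this point are
\begin{gather*}
\tau\longmapsto(\tau,r_\pm(\tau)), \qquad r_\pm(\tau)=r\pm(t-\tau), \qquad 0\leq\tau\leq t.
\end{gather*}
We integrate the equation $(\p_t\mp\p_r)(\p_t\pm\p_r)v=-Vv$ along them, use that $(\p_t\pm\p_r)v=F$ at time zero, and add the two results. This gives
\begin{gather}
2\p_tv(t,r)-F(r-t)-F(r+t)=-\sum_\pm\int_0^t(Vv)(\tau,r_\pm(\tau))\,d\tau. \label{dal}
\end{gather}
On both characteristics $r_\pm(\tau)-\tau\geq a$ and $r_\pm(\tau)+\tau\leq r+t.$ Thus they lie in $\Omega_L,$ and \eqref{pot} and \eqref{vbound} show that each of the two integrals is bounded in absolute value by
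\begin{gather*}
\frac{M}{N-1}\,a^{1-N}\int_0^\infty\frac{K\,d\tau}{(a+\tau)^2}=\frac{KM}{N-1}\,a^{-N}\leq\frac M5\,a^{-N}.
\end{gather*}
Therefore
\begin{gather}
(r-t)^N\big|2\p_tv(t,r)-F(r-t)-F(r+t)\big|\leq\tfrac25M \quad\text{in } \Omega_L. \label{err}
\end{gather}
Since $(r-t)^N|F(r\pm t)|\leq\|F\|_N,$ taking the maximum over $\Omega_L$ gives $2M\leq2\|F\|_N+\frac25M,$ that is, $M\leq\frac54\|F\|_N.$ Substituting this into \eqref{err} proves \eqref{keyest} in $\Omega_L,$ and $L$ is arbitrary.
\end{proof}

\section{Proof Of Theorem \ref{main}}

Fix $\phi$ and $K$ as in the previous section, let $N=5K+1,$ and set
\begin{gather*}
G(s)=\langle\mcr_+(0,f)(s,\cdot),\phi\rangle.
\end{gather*}
We claim that for every $f\in\mcs(X),$
\begin{gather}
|2G(-a)-F(a)|\leq\tfrac12\|F\|_N\,a^{-N} \quad\text{for almost every } a>R. \label{close}
\end{gather}

Suppose first that $\mcr_+(0,f)$ is given by the limit \eqref{radf}. Put $t=r-a$ in \eqref{keyest} and let $r\to\infty.$ Then $F(r+t)\to0,$ and $\p_tv(r-a,r)\to G(-a)$ by \eqref{mode}, because $\psi(0)=1.$ This gives \eqref{close}. Convergence in the sense of distributions in \eqref{radf} is enough here, since the bound does not depend on $r.$

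Suppose next that $\mcr_+(0,f)$ is defined by the $L^2$ extension. Choose $\chi_j\in C_0^\infty(X),$ depending only on $x$ in the collar, with $0\leq\chi_j\leq1$ and $\chi_j\to1$ pointwise in $X^\circ.$ Let $F_j$ and $G_j$ correspond to the data $\chi_jf.$ By Theorem \ref{fried} the previous case applies to $\chi_jf,$ with the same $N.$ Moreover $\|F_j\|_N\leq\|F\|_N$ and $F_j\to F$ pointwise, while $G_j\to G$ in $L^2(\mr)$ because $\chi_jf\to f$ in $L^2(X,d\vol_g).$ Passing to a subsequence along which $G_j$ converges almost everywhere, we again obtain \eqref{close}.

Now assume that $\mcr_+(0,f)$ vanishes for $s<-R.$ Then $G(-a)=0$ for $a>R,$ and since $F$ is continuous, \eqref{close} gives
\begin{gather*}
\|F\|_N\leq\tfrac12\|F\|_N<\infty.
\end{gather*}
Hence $F=0$ on $[R,\infty).$ Thus for $0<x\leq x_0$ the function $f(x,\cdot)$ is orthogonal to every eigenfunction of $\Delta_{h_0},$ and so it vanishes. \qed

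\medskip

Without any assumption on the support of the radiation field, \eqref{close} gives the stability estimate
\begin{gather*}
\tfrac14\|F\|_N\leq\operatorname*{ess\,sup}_{s<-R}\,|s|^N|G(s)|\leq\tfrac34\|F\|_N.
\end{gather*}
The exponent in Lemma \ref{key} has to grow with the eigenvalue. For a spherical harmonic of degree $\ell\geq1$ in $\mr^3$ one has $V=\ell(\ell+1)r^{-2}.$ The familiar non-radiative solution $v=tr^{-\ell}$ (compare \cite{klls}) has $\p_tv=F=r^{-\ell},$ and letting $t\to\infty$ along $r-t=R$ shows that \eqref{keyest} fails for every $N\leq\ell.$ This is why the proof needs $f$ to vanish to infinite order at $\p X.$

\end{document}
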